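\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2.}}

\begin{document}

\title[Positive measures and solid quadrature domains]{Positive measures and non-uniqueness for solid quadrature domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a positive measure does not determine a solid quadrature domain, in any dimension $d\ge2$. Arbitrarily many topological balls with real analytic boundary can satisfy one finite quadrature identity with equal positive weights, and a single compactly supported positive measure can have infinitely many such quadrature domains. Non-uniqueness can be created by adding an arbitrarily small positive mass near any boundary point of any smooth quadrature domain. As a consequence, the constant $2$ in Sakai's uniqueness criterion for measures with small support is sharp.
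\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quadrature domains are the domains on which harmonic functions have a generalized mean value property. They appear in conformal mapping, in Hele-Shaw flow, in free boundary problems and in inverse gravimetry; see the surveys \cite{GS,GP}.

Let $\mu$ be a compactly supported measure in $\R^d$, $d\ge2$. A bounded domain $\Omega\supset\supp\mu$ is a \textsl{quadrature domain} for $\mu$, written $\Omega\in Q(\mu)$, if
\[
\int_\Omega h\,dx=\int h\,d\mu\qquad\text{for every integrable harmonic function $h$ on $\Omega$.}
\]
A bounded domain is \textsl{solid} if it is the interior of its closure and this closure has connected complement. The uniqueness problem asks whether the quadrature data determine a solid quadrature domain. It goes back to Aharonov and Shapiro \cite{AS} and is closely tied to the exterior inverse problem of potential theory, see \cite{Zal,Gus,AHT}. The answer is affirmative if the two competing domains are starlike with respect to a common point \cite{Nov}, or if one of them is convex \cite{GaSj}.

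Very recently Lazebnik and Lundberg \cite{LL} gave a negative answer in the plane, and announced an extension to higher dimensions. They found two Jordan domains with the same exterior potential, and two simply connected quadrature domains with the same quadrature identity. The right hand side of their identity is a combination of derivatives at one point, obtained from Runge's theorem. It is not a positive measure.

For \emph{positive} measures the theory is much more rigid. Partial balayage of $\mu$ produces a canonical candidate for the domain, and when this candidate is a solid quadrature domain, there is no other solid one \cite{Sak82,Gus}. Uniqueness also holds when the support of $\mu$ is small in comparison with its mass \cite{Sak98,GP}. Under mild assumptions a signed quadrature measure can be traded for a positive one \cite{GSS}, but the new measure depends on the domain, so this does not apply to two domains at once. As far as we know, it has remained open whether positivity by itself implies uniqueness. We prove that it does not, even for finite identities with equal weights.

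By a \textsl{smooth} (respectively, \textsl{analytic}) \textsl{domain} we mean a bounded domain lying on one side of a $C^\infty$ (respectively, real analytic) boundary. Two domains are \textsl{isotopic} if a smooth isotopy of $\R^d$ carries one onto the other. A domain isotopic to a ball is solid.

\begin{theorem}\label{TH_equal}
Let $d\ge2$ and $N\ge2$. There exist $c>0$, distinct points $x_1,\dots,x_n\in\R^d$, and $N$ distinct analytic domains $\Omega_1,\dots,\Omega_N$, each isotopic to a ball and containing these points, such that
\begin{equation}\label{EQ_equal}
\int_{\Omega_j}h\,dx=c\sum_{i=1}^n h(x_i)
\end{equation}
for every $j$ and every integrable harmonic function $h$ on $\Omega_j$.
\end{theorem}

Theorem~\ref{TH_equal} follows from a local statement, proved in Section~\ref{S_families}, which also yields infinitely many domains for a single measure.

\begin{theorem}\label{TH_local}
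Let $\mu$ be a positive measure and let $\Omega\in Q(\mu)$ be a smooth domain. Let $V$ be an open set which meets $\de\Omega$, and let $\eta>0$.
\begin{itemize}
\item[(i)] For every $N\ge2$ there is a finite sum $\nu$ of equal positive point masses in $V$, of total mass less than $\eta$, such that $Q(\mu+\nu)$ contains $N$ distinct analytic domains isotopic to $\Omega$.
\item[(ii)] There is a positive measure $\nu$ with countable compact support in $V$, of total mass less than $\eta$, such that $Q(\mu+\nu)$ contains infinitely many analytic domains isotopic to $\Omega$.
\end{itemize}
\end{theorem}

Since $V$ is arbitrary, we can decide how concentrated a positive measure has to be in order to force uniqueness. Let $r(\mu)$ be the radius of a ball whose volume is the total mass of $\mu$.

\begin{theorem}\label{TH_sharp}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If $\mu$ is a positive measure supported in $\ov{B(0,R)}$ and $r(\mu)>2R$, then $Q(\mu)$ contains at most one solid domain.
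\item[(ii)] For every $\kappa\in(0,2)$ and $N\ge2$ there are $R>0$ and a finite sum $\mu$ of equal positive point masses in $B(0,R)$, with $r(\mu)=\kappa R$, such that $Q(\mu)$ contains $N$ distinct analytic domains isotopic to a ball.
\end{itemize}
\end{theorem}

Assertion (i) is essentially due to Sakai \cite{Sak98}, see also \cite{GP}; we include a short proof. Assertion (ii) is new.

The geometric scheme of the construction is taken from \cite{LL}. One injects some mass into a domain, removes a ball of the same volume, and joins the hole to the exterior by a thin channel. The channel ends at a place where the competing domain is the larger one, so that its volume can be compensated there by suction. We add three ingredients. The main one is a truncation of the potentials which turns the resulting signed measure into a positive measure serving both domains. The second is a localization of the scheme near an arbitrary boundary point. The third is a nesting argument, in which each new modification of one domain is hidden inside all the domains found before.

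The paper is organized as follows. Section~\ref{S_prel} fixes the notation and states the results from the literature that we use. In Section~\ref{S_growth} we describe how a smooth domain responds to a small source. Section~\ref{S_two} contains the construction of two domains with a common positive measure. Theorems~\ref{TH_local} and~\ref{TH_equal} are proved in Section~\ref{S_families}, and Theorem~\ref{TH_sharp} in Section~\ref{S_geom}.

\section{Preliminaries}\label{S_prel}

\subsection{Potentials and quadrature domains}
All measures are real, finite and compactly supported. We write $\|\mu\|$ for the total variation, $\delta_a$ for the unit mass at $a$, and $|E|$ for the volume of $E$. The function $\chi_E$ is identified with the measure $\chi_E\,dx$, and $E^\beta:=\{x:\dist(x,E)<\beta\}$.

Let $\Phi$ be the standard fundamental solution of $-\Delta$. Put $U^\mu:=\Phi*\mu$ and $U^E:=U^{\chi_E}$. If $F$ is continuous with compact support and $\Delta F$ is a measure, then $\Delta F$ has total mass zero and $U^{\Delta F}=-F$.

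\begin{definition}
A measure $\mu$ \textsl{represents} a smooth domain $\Omega$ if $\supp\mu\subset\ov\Omega$ and $U^\mu=U^\Omega$ in $\R^d\setminus\ov\Omega$.
\end{definition}

The next two lemmas are standard.

\begin{lemma}\label{LM_represent}
A smooth domain $\Omega$ belongs to $Q(\mu)$ if and only if $\mu$ represents $\Omega$ and $\supp\mu\subset\Omega$.
\end{lemma}

\begin{proof}
For the necessity take $h=\Phi(x-\cdot)$ with $x\notin\ov\Omega$. Conversely, the function $w:=U^\mu-U^\Omega$ is $C^1$ near $\de\Omega$, vanishes outside $\Omega$, and satisfies $\Delta w=1$ in $\Omega\setminus\supp\mu$. Hence it is smooth up to $\de\Omega$ from inside and vanishes there to second order. Take $\xi_\eps\in C_c^\infty(\Omega)$, $0\le\xi_\eps\le1$, equal to $1$ outside $(\de\Omega)^\eps$, with $|\nabla\xi_\eps|\le C/\eps$ and $|\Delta\xi_\eps|\le C/\eps^2$. For $h$ integrable and harmonic on $\Omega$ and $\eps$ small,
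\[
0=\langle\Delta(\xi_\eps w),h\rangle=\int_\Omega\xi_\eps h\,dx-\int h\,d\mu+\int_\Omega h\,(2\nabla\xi_\eps\cdot\nabla w+w\Delta\xi_\eps)\,dx .
\]
The last bracket is uniformly bounded and vanishes outside $(\de\Omega)^\eps$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{LM_channel}
Let $A$ be a smooth domain, $D\subset A$ a closed ball, and $O\supset D$ a connected open set not contained in $A$. There is a set $T\subset A\setminus D$ of arbitrarily small volume, with $\ov T\subset O$, such that $A\setminus(D\cup T)$ is a smooth domain isotopic to $A$ whose closure meets $D$.
\end{lemma}

\begin{proof}
The component of $O\cap A$ containing $D$ has a boundary point on $O\cap\de A$. Therefore $O$ contains a smooth simple arc which runs in $A\setminus D$ from $\de D$ to $\de A$ and is transversal to both. Let $T$ be a thin tube in $A\setminus D$ around this arc, slightly enlarged at its ends so as to round off the edges. The isotopy pushes $\de A$ inwards along the arc and then inflates the tip until it fills $D$.
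\end{proof}

\subsection{Green potentials and the obstacle problem}
Let $W$ be a smooth domain, with outer unit normal $n$ and surface measure $dS$. For some $s_0>0$ the map $(y,s)\mapsto y+s\,n(y)$, $y\in\de W$, $|s|<s_0$, gives coordinates near $\de W$. Let $G_W$ be the Green function, extended by zero outside $W$. Let $P_W$ be the Poisson kernel, which is smooth and positive on $W\times\de W$. For a measure $\sigma$ with compact support in $W$ set
\[
g_\sigma:=\int G_W(\cdot,z)\,d\sigma(z),\qquad P_\sigma:=\int P_W(z,\cdot)\,d\sigma(z).
\]
Then
\begin{equation}\label{EQ_sweep}
U^\sigma=U^{P_\sigma dS}+g_\sigma\quad\text{in }\R^d.
\end{equation}

We need the existence of partial balayage, see \cite{GuSa}, in the following form.

\begin{theorem}\label{TH_bal}
Let $\nu$ be a positive measure with continuous potential. There is a continuous function $v\ge0$ with compact support such that $\Delta v\le1-\nu$ in $\R^d$, with equality in $\omega:=\{v>0\}$, and $\Delta v=\chi_\omega$ in $\R^d\setminus\supp\nu$.
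\end{theorem}

We also need the regularity of flat free boundaries, see \cite{Caf,KN} and \cite[Chapters 4 and 6]{PSU}.

\begin{theorem}[Caffarelli, Kinderlehrer--Nirenberg]\label{TH_flat}
There is $\eps_d>0$ with the following property. Suppose that $u\ge0$ solves $\Delta u=\chi_{\{u>0\}}$ in $B(0,1)$, that $0\in\de\{u>0\}$, and that $|u(x)-\frac12(x\cdot e)_+^2|\le\eps_d$ in $B(0,1)$ for a unit vector $e$. Then near $0$ the set $\{u>0\}$ is one side of a real analytic hypersurface, and its inner normal at $0$ has positive scalar product with $e$.
\end{theorem}

\section{Small perturbations of smooth domains}\label{S_growth}

The result of this section is a form of short time existence for Hele-Shaw flow and of local solvability of the inverse potential problem; compare \cite{RW,Isa} and \cite[Section~3]{LL}. We prove it because we need it in all dimensions and uniformly with respect to the source.

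For a smooth domain $W$ and $M\ge1$, let $\mathcal P_M(W)$ be the set of all $p\in C^\infty(\de W)$ with $p\ge1/M$ and $\|p\|_{C^2}\le M$.

\begin{proposition}\label{PR_growth}
Given $W$ and $M$, there are $t_0,C>0$ with the following property. If $0<t\le t_0$ and $\sigma$ is a measure with compact support in $W$ such that $P_\sigma/t\in\mathcal P_M(W)$, then there is an analytic domain $W[\sigma]$ such that
\begin{itemize}
\item[(i)] $W[\sigma]=\ov W\cup\{y+s\,n(y):y\in\de W,\ 0<s<\tau(y)\}$, where $\tau$ is smooth and positive and $|\tau-P_\sigma|\le Ct^{3/2}$;
\item[(ii)] the function
\[
u[W,\sigma]:=U^W+U^\sigma-U^{W[\sigma]}
\]
equals $g_\sigma+v$, where $0\le v\le Ct^2$ and $v=0$ outside $W[\sigma]$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $p:=P_\sigma/t$ and $\nu:=\chi_W+tp\,dS$, and let $v$ and $\omega$ be given by Theorem~\ref{TH_bal}. Below, $t$ is small and all implicit constants depend only on $W$ and $M$.

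\step1{barriers}
Let $\theta:=\sqrt t$ and $q_\pm:=(1\pm2\theta)tp$. Outside $W$ define
\[
b_\pm(y+s\,n(y)):=\tfrac12(1\mp\theta)\big(q_\pm(y)-s\big)_+^2,\qquad 0\le s<s_0,
\]
and $b_\pm:=0$ at the remaining points. In $W$ let $b_\pm$ be the harmonic function with these boundary values. It is positive, and its gradient is $O(t^2)$ up to $\de W$ by the Schauder estimates. For $f:=q_\pm(y)-s$ we have $\Delta(f^2/2)=|\nabla f|^2+f\Delta f=1+O(t)$ in $\{0<s<q_\pm\}$. Taking into account the jump of the normal derivative on $\de W$, we get
\[
\Delta b_\pm=(1\mp\theta)(1+O(t))\,\chi_{\{0<s<q_\pm\}}-\big((1\pm\theta-2\theta^2)\,tp+O(t^2)\big)\,dS .
\]
Since $1-\nu=\chi_{\R^d\setminus W}-tp\,dS$, it follows that $\Delta b_+\le1-\nu$ in $\R^d$ and $\Delta b_-\ge1-\nu$ in $\{b_->0\}$. Thus $v-b_+$ is subharmonic in $\omega$, and $b_--v$ is subharmonic in $\{b_->0\}$. Each of these continuous functions is non-positive on the boundary of the corresponding bounded open set. Therefore
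\begin{equation}\label{EQ_barrier}
b_-\le v\le b_+ .
\end{equation}
In particular $v\le Ct^2$, $\ov W\subset\omega$, and $\de\omega\subset\{q_-\le s\le q_+\}$. As $\omega$ contains $\supp\nu$, we have $\Delta v=\chi_\omega-\nu$ in all of $\R^d$, whence $v=U^\nu-U^\omega$. Together with \eqref{EQ_sweep} this gives (ii) for $W[\sigma]:=\omega$.

\step2{regularity}
Let $x_0=y_0+s\,n(y_0)\in\de\omega$ and $r:=t/(2M)$. The ball $B(x_0,r)$ does not meet $\ov W$, so $u(x):=r^{-2}v(x_0+rx)$ solves $\Delta u=\chi_{\{u>0\}}$ in $B(0,1)$. For $x=y+s\,n(y)\in B(x_0,r)$ we have
\[
q_\pm(y)-s=-(x-x_0)\cdot n(y_0)+O(\theta t).
\]
Hence \eqref{EQ_barrier} gives $u(x)=\frac12(-x\cdot n(y_0))_+^2+O(\theta)$ in $B(0,1)$. By Theorem~\ref{TH_flat}, $\de\omega$ is real analytic near $x_0$, and the normal ray from $y_0$ leaves $\omega$ transversally at $x_0$. This holds at every point of $\de\omega$. Consequently each segment $\{y+s\,n(y):0<s<s_0\}$ meets $\de\omega$ exactly once, and transversally, which proves (i).
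\end{proof}

\begin{remark}\label{RM_add}
If $\mu$ represents $W$, then $W[\sigma]\in Q(\mu+\sigma)$. This follows from (ii) and Lemma~\ref{LM_represent}, because $\ov W\subset W[\sigma]$.
\end{remark}

An analytic domain $W'$ isotopic to $W$ with $\ov W\subset W'\subset W^\beta$ will be called a \textsl{$\beta$-enlargement} of $W$. Note that finitely many distinct smooth domains have distinct $\beta$-enlargements if $\beta$ is small.

\begin{corollary}\label{CR_growth}
Let $W$ be a smooth domain, $K\subset W$ a compact set, and $\beta>0$.
\begin{itemize}
\item[(A)] There is $m>0$ such that $W[\sigma]$ is defined and is a $\beta$-enlargement of $W$ for every positive measure $\sigma$ on $K$ with $0<\|\sigma\|\le m$.
\item[(B)] Let $b\in W$ and let $S$ be a compact set disjoint from $K\cup\{b\}$. There are $c,m>0$ such that, whenever $0<t\le m$, $T\subset K$, $|T|\le ct$ and $\sigma=t\delta_b-\chi_T$, the domain $W[\sigma]$ is defined, it is a $\beta$-enlargement of $W$, and $0\le u[W,\sigma]\le\beta$ on $S$.
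\end{itemize}
\end{corollary}

\begin{proof}
In (A), all the functions $P_\sigma/\|\sigma\|$ lie in one class $\mathcal P_M(W)$.

For (B), choose an open set $O\supset K$ with $\ov O\subset W\setminus S$. There is $L>0$ such that $G_W(x,z)\le L\,G_W(x,b)$ for all $z\in K$ and $x\in\de O$. By the maximum principle the same holds for $x\in W\setminus O$, and therefore $P_W(z,\cdot)\le L\,P_W(b,\cdot)$. With $c:=1/(2L)$ we obtain $0\le g_\sigma\le t\,G_W(\cdot,b)$ on $S$ and $P_\sigma/t\ge\frac12P_W(b,\cdot)$. The $C^2$ norm of $P_\sigma/t$ is bounded independently of $t$ and $T$, so Proposition~\ref{PR_growth} applies.
\end{proof}

The next corollary replaces a positive measure by equal point masses, for several domains simultaneously.

\begin{corollary}\label{CR_discrete}
Let $\mu$ and $\nu\ne0$ be positive measures, where $\mu=0$ is allowed, and let $\Omega_1,\dots,\Omega_N\in Q(\mu+\nu)$ be smooth domains. Let $O\supset\supp\nu$ be open and let $\beta>0$. There is a finite sum $\nu'$ of equal positive masses at distinct points of $O$, with $\|\nu\|<\|\nu'\|<\|\nu\|+\beta$, such that every $\Omega_j$ has a $\beta$-enlargement in $Q(\mu+\nu')$.
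\end{corollary}

\begin{proof}
Let $K\subset O\cap\bigcap_j\Omega_j$ be a compact neighbourhood of $\supp\nu$. Choose $M$ so that $P_\nu\in\mathcal P_M(\Omega_j)$ for each $j$, and fix a small $t>0$. There are finite sums $\nu_n$ of equal masses at distinct points of $K$, of total mass $(1+t)\|\nu\|$, which converge weakly to $(1+t)\nu$. Put $\sigma_n:=\nu_n-\nu$. The Poisson kernel of $\Omega_j$ is smooth on $K\times\de\Omega_j$, so $P_{\sigma_n}/t\to P_\nu$ in $C^2(\de\Omega_j)$. Thus $P_{\sigma_n}/t\in\mathcal P_{2M}(\Omega_j)$ for all $j$ when $n$ is large. If $t$ was chosen small enough, Proposition~\ref{PR_growth} and Remark~\ref{RM_add} show that $\nu':=\nu_n$ and the domains $\Omega_j[\sigma_n]$ are as required.
\end{proof}

\section{Two domains with a common positive measure}\label{S_two}

We shall need the two domains to differ in a stable way.

\begin{definition}
Smooth domains $\Omega_1,\Omega_2$ are \textsl{interlaced} in an open set $V$ if, whenever $\{j,k\}=\{1,2\}$, there is a closed ball in $V\cap\Omega_k$ which meets $\Omega_j$ and whose centre is not in $\ov{\Omega_j}$.
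\end{definition}

In this case both $V\cap\Omega_k\setminus\ov{\Omega_j}$ and $V\cap\Omega_k\cap\de\Omega_j$ are non-empty. Moreover, $\beta$-enlargements of $\Omega_1,\Omega_2$ are again interlaced in $V$ if $\beta$ is small.

\begin{proposition}\label{PR_two}
Let $\Omega$ be a smooth domain, $V$ an open set meeting $\de\Omega$, and $\eta>0$. There is a positive measure $\rho$, equal to $\chi_\Omega$ outside a compact subset of $V$ and with $\|\rho\|<|\Omega|+\eta$, such that $Q(\rho)$ contains two analytic domains which are isotopic to $\Omega$ and interlaced in $V$.
\end{proposition}

\begin{proof}
Throughout the proof $\{j,k\}=\{1,2\}$. Shrinking $V$, we may assume that it is bounded and that a diffeomorphism takes $V$ onto a ball and $V\cap\Omega$ onto half of that ball.

\step1{two arcs}
Fix distinct points $y_1,y_2\in V\cap\de\Omega$. When $a\to y_k$ along the inner normal, $P_\Omega(a,y_k)\to+\infty$ and $P_\Omega(a,y_j)\to0$. So we can choose $a_1\in V\cap\Omega$ close to $y_2$ and $a_2\in V\cap\Omega$ close to $y_1$ in such a way that the functions $p_j:=P_\Omega(a_j,\cdot)$ satisfy
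\[
p_j(y_j)<p_k(y_j).
\]
Join $a_j$ to $y_j$ by a simple arc $\gamma_j\subset(V\cap\Omega)\cup\{y_j\}$, with $\gamma_1\cap\gamma_2=\emptyset$. This is possible also for $d=2$, because a slit does not disconnect a half-disc.

Choose open sets $V_j\supset\gamma_j$ with disjoint closures contained in $V$. We take them so thin that, for some $c_0>0$, every point of $\ov{V_j}\setminus\Omega$ has the form $y+s\,n(y)$ with $0\le s<s_0$ and
\begin{equation}\label{EQ_gap}
p_k(y)-p_j(y)\ge c_0 .
\end{equation}
Fix $b\in V\cap\Omega\setminus(\ov{V_1}\cup\ov{V_2})$ and connected open sets $O_j\supset\gamma_j$ with $\ov{O_j}\subset V_j$. The function $g_j:=G_\Omega(\cdot,a_j)$ is bounded outside $O_j$. Hence there are a non-negative $\psi_j\in C^\infty(\R^d)$ and a compact set $L_j\subset V_j$ such that
\begin{equation}\label{EQ_psi}
\psi_j=0\ \text{ on }O_j,\qquad \psi_j\ge g_j+1\ \text{ on }V_j\setminus L_j .
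\end{equation}

\step2{injection}
Let $D_j$ be the closed ball of volume $\eps$ centred at $a_j$. By the mean value property $P_{\chi_{D_j}}=\eps p_j$, and by superharmonicity $0\le g_{\chi_{D_j}}\le\eps g_j$. For small $\eps$ we can therefore put
\[
A_j:=\Omega[\chi_{D_j}],\qquad u_j:=u[\Omega,\chi_{D_j}].
\]
Fix $\eps$ so small that
\begin{itemize}
\item[(a)] $D_j\subset O_j\cap\Omega$ and $O_j\not\subset\ov{A_j}$;
\item[(b)] $\ov{A_j}\cap\ov{V_j}\subset A_k$;
\item[(c)] $0\le u_j\le\eps g_j+\eps/2$;
\item[(d)] $\eps|\Delta\psi_j|\le1$ on $V_j$.
\end{itemize}
Here (b) follows from \eqref{EQ_gap} and Proposition~\ref{PR_growth}(i), and (c) from Proposition~\ref{PR_growth}(ii).

Next fix $\beta\in(0,\eps/4)$ so small that $2\beta$ is less than the radius of $D_j$, that $O_j\not\subset A_j^\beta$, and that the compact set
\[
K_j:=\{x\in\ov{V_j}:\dist(x,A_j)\le2\beta\}
\]
is contained in $A_k$. Note that $K_j\cup\{b\}\subset A_k\setminus\ov{V_k}$.

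\step3{channels}
The order of the following choices is important. Let $c_1,m_1$ be the constants of Corollary~\ref{CR_growth}(B) for $(W,K,S)=(A_2,K_1,\ov{V_2})$. Choose $t_1<\min\{m_1/2,\eta/3\}$ so small that the same corollary applies to $(A_1,K_2,\ov{V_1})$ and $\sigma=t_1\delta_b$. Put
\[
A_1':=A_1[t_1\delta_b].
\]
Lemma~\ref{LM_channel}, applied to $A_1'$, $D_1$ and $O_1$, gives a set $T_1$ with $|T_1|\le c_1t_1$ and a smooth domain
\[
W_1:=A_1'\setminus(D_1\cup T_1).
\]
We have $T_1\subset K_1$ and $K_2\cup\{b\}\subset W_1$. Now let $c_2,m_2$ be the constants of Corollary~\ref{CR_growth}(B) for $(W_1,K_2,\ov{V_1})$. Choose $t_2<\min\{t_1,m_2\}$ and put
\[
A_2':=A_2[(t_1+t_2)\delta_b-\chi_{T_1}].
\]
Lemma~\ref{LM_channel}, applied to $A_2'$, $D_2$ and $O_2$, gives $T_2\subset K_2$ with $|T_2|\le c_2t_2$. Finally put
\[
X_1:=W_1[t_2\delta_b-\chi_{T_2}],\qquad X_2:=A_2'\setminus(D_2\cup T_2).
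\]
These are smooth domains isotopic to $\Omega$, and $X_k\supset A_k\setminus V_k\supset K_j\cup\{b\}$.

Consider the signed measure and the functions
\[
\lambda:=\chi_\Omega+(t_1+t_2)\delta_b-\chi_{T_1}-\chi_{T_2},\qquad w_j:=U^\lambda-U^{X_j}.
\]
Adding up the definitions, we find
\begin{align*}
w_1&=u_1+u[A_1,t_1\delta_b]+u[W_1,t_2\delta_b-\chi_{T_2}],\\
w_2&=u_2+u[A_2,(t_1+t_2)\delta_b-\chi_{T_1}].
\end{align*}
Let $E_1:=A_1'\cup X_1$, $E_2:=A_2'$ and $H_j:=D_j\cup\ov{T_j}$. Then $H_j$ is a compact subset of $O_j$, and $E_j\subset A_j^{2\beta}$. From the last two formulas, (c) and Corollary~\ref{CR_growth}(B) we obtain
\begin{gather}
w_j=0\ \text{ outside }E_j,\qquad E_j\setminus X_j\subset H_j,\qquad E_j\cap V_j\subset K_j\subset X_k,\label{EQ_sets}\\
0\le w_j\le\eps(g_j+1)\quad\text{on }V_j.\label{EQ_w}
\end{gather}

\step4{a positive measure representing $X_1$ and $X_2$}
Define
\[
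F_j:=(w_j-\eps\psi_j)_+\ \text{ in }V_j,\qquad F_j:=0\ \text{ outside }V_j .
\]
By \eqref{EQ_psi} and \eqref{EQ_w}, $F_j$ is continuous, it is supported in $L_j$, and $F_j=w_j$ on $O_j$. By \eqref{EQ_sets},
\begin{equation}\label{EQ_Z}
Z_j:=\{F_j>0\}\subset E_j\cap V_j\subset X_k .
\end{equation}
In $V_j$ the Laplacian $\Delta w_j=\chi_{X_j}-\lambda$ is a bounded function, and Kato's inequality gives
\begin{equation}\label{EQ_Kato}
\Delta F_j\ge\chi_{Z_j}\,(\chi_{X_j}-\lambda-\eps\Delta\psi_j)\quad\text{in }V_j .
\end{equation}
In particular $\Delta F_j$ is a measure. Set
\[
\rho_0:=\lambda+\Delta F_1+\Delta F_2 .
\]

\smallskip\noindent\emph{Claim A: $\rho_0$ is positive.}
Outside the compact set $\bigcup_j(L_j\cup H_j)$ we have $\rho_0=\chi_\Omega+(t_1+t_2)\delta_b$. In $O_j$ we have $\rho_0=\lambda+\Delta w_j=\chi_{X_j}$. In $V_j\setminus H_j$ we have $\lambda=\chi_\Omega$, and $Z_j\setminus H_j\subset X_j$ by \eqref{EQ_sets}. There \eqref{EQ_Kato} and (d) yield
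\[
\rho_0\ge\chi_{\Omega\setminus Z_j}+\chi_{Z_j}(1-\eps\Delta\psi_j)\ge0 .
\]
These open sets cover $\R^d$, so the claim holds.

\smallskip\noindent\emph{Claim B: $\rho_0$ represents both $X_1$ and $X_2$.}
We have
\[
U^{\rho_0}-U^{X_j}=w_j-F_j-F_k .
\]
Let $x\notin X_j$. Then $F_k(x)=0$ by \eqref{EQ_Z}. If $x\notin E_j$, then $w_j(x)=F_j(x)=0$. If $x\in E_j$, then $x\in H_j\subset O_j$, and again $w_j(x)=F_j(x)$. Thus $U^{\rho_0}=U^{X_j}$ outside $X_j$. Taking the Laplacian, we see that $\supp\rho_0\subset\ov{X_j}$, which proves the claim.

\step5{conclusion}
Choose $t_3<t_1$ so small that $\Omega_j:=X_j[t_3\delta_b]$ is a $\beta$-enlargement of $X_j$ for $j=1,2$, and put $\rho:=\rho_0+t_3\delta_b$. By Remark~\ref{RM_add}, $\Omega_1,\Omega_2\in Q(\rho)$. The measure $\rho$ is positive and equals $\chi_\Omega$ outside $\{b\}\cup\bigcup_j(L_j\cup H_j)$. Its mass is $|\Omega|+t_1+t_2+t_3<|\Omega|+\eta$.

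Finally, $D_j\subset K_j\subset V\cap\Omega_k$, and $D_j$ meets $\ov{X_j}\subset\Omega_j$. The centre of $D_j$ is not in $\ov{\Omega_j}$, because $2\beta$ is less than the radius of $D_j$. So $\Omega_1$ and $\Omega_2$ are interlaced in $V$.
\end{proof}

Performing this construction in a small bump, we can leave a given quadrature measure untouched and only add mass to it.

\begin{corollary}\label{CR_two}
Let $\mu$, $\Omega$, $V$ and $\eta$ be as in Theorem~\ref{TH_local}. There is a positive measure $\nu$, supported on a finite subset of $V$ and with $0<\|\nu\|<\eta$, such that $Q(\mu+\nu)$ contains two analytic domains which are isotopic to $\Omega$, contain $\ov\Omega$, and are interlaced in $V$.
\end{corollary}

\begin{proof}
Take a non-negative $\varphi\in C^\infty(\de\Omega)$, $\varphi\not\equiv0$, with support in $V$, and let
\[
\Omega^*:=\Omega\cup\{y+s\,n(y):y\in\de\Omega,\ 0\le s<\varphi(y)\}.
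\]
If $\varphi$ is small, $\Omega^*$ is a smooth domain isotopic to $\Omega$, the set $\Omega^*\setminus\Omega$ is relatively compact in $V$, and $|\Omega^*\setminus\Omega|<\eta/3$. The open set $V\setminus\ov\Omega$ meets $\de\Omega^*$. Apply Proposition~\ref{PR_two} to $\Omega^*$, $V\setminus\ov\Omega$ and $\eta/3$, obtaining $\rho$, $\Omega_1$ and $\Omega_2$.

Since $\rho=\chi_{\Omega^*}$ near $\ov\Omega$, the measure $\nu_0:=\rho-\chi_\Omega$ is positive and non-zero, and $\ov\Omega\subset\supp\rho\subset\Omega_j$. Moreover, $\supp\nu_0\subset V$ and $\|\nu_0\|<2\eta/3$. Since $U^\mu=U^\Omega$ outside $\ov\Omega$, Lemma~\ref{LM_represent} gives $\Omega_j\in Q(\mu+\nu_0)$. It remains to apply Corollary~\ref{CR_discrete} with $O=V$ and a small $\beta$.
\end{proof}

\section{Finite and infinite families}\label{S_families}

We now iterate Corollary~\ref{CR_two}. At each stage one of the two domains is set aside, and the other is modified near a boundary point lying inside the first.

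\begin{proof}[Proof of Theorem~\ref{TH_local}]
Put $X_0:=\Omega$ and $\mu_0:=\mu$. Let $B_1$ be an open ball centred on $\de\Omega$ with $\ov{B_1}\subset V$.

\step1{the induction}
Let $k\ge1$. Suppose we have a positive measure $\mu_{k-1}$, a smooth domain $X_{k-1}\in Q(\mu_{k-1})$ isotopic to $\Omega$, an open ball $B_k$ centred on $\de X_{k-1}$, and positive numbers $m_1,\dots,m_{k-1}$. Corollary~\ref{CR_two} gives a positive measure $\nu_k$ on a finite subset of $B_k$, with
\begin{equation}\label{EQ_masses}
0<\|\nu_k\|<2^{-k}\min\{\eta,m_1,\dots,m_{k-1}\},
\end{equation}
and analytic domains $X_k,Y_k\in Q(\mu_k)$, where $\mu_k:=\mu_{k-1}+\nu_k$. These domains are isotopic to $\Omega$, contain $\ov{X_{k-1}}$, and are interlaced in $B_k$.

Choose a point $z_k\in B_k\cap X_k\setminus\ov{Y_k}$. Choose also an open ball $B_{k+1}$ of radius less than $1/k$, centred on $\de X_k$, such that
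\[
\ov{B_{k+1}}\subset B_k\cap Y_k .
\]
By Corollary~\ref{CR_growth}(A) there is $m_k>0$ such that $Y_k[\sigma]$ is defined and does not contain $z_k$ whenever $\sigma$ is a positive measure on $\ov{B_{k+1}}$ with $0<\|\sigma\|\le m_k$. This completes the inductive step.

\step2{proof of \textup{(ii)}}
Let $\nu:=\sum_{k\ge1}\nu_k$. Then $\|\nu\|<\eta$, and $\supp\nu\subset\ov{B_1}$ consists of the atoms of $\nu$ and of the common point of the balls $\ov{B_k}$. By \eqref{EQ_masses}, the tail $\sigma_k:=\sum_{l>k}\nu_l$ is a positive measure on $\ov{B_{k+1}}$ with $0<\|\sigma_k\|\le m_k$. Hence
\[
\Omega_k:=Y_k[\sigma_k]
\]
is an analytic domain isotopic to $\Omega$. By Remark~\ref{RM_add} it belongs to $Q(\mu_k+\sigma_k)=Q(\mu+\nu)$. If $l>k$, then
\[
z_k\in X_k\subset X_{l-1}\subset Y_l\subset\Omega_l,
\]
whereas $z_k\notin\Omega_k$. So the domains $\Omega_k$ are pairwise distinct.

\step3{proof of \textup{(i)}}
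For the same reasons, the domains $Y_k[\nu_{k+1}+\dots+\nu_N]$, $1\le k<N$, together with $Y_N$, are $N$ distinct members of $Q(\mu+\nu_1+\dots+\nu_N)$. Apply Corollary~\ref{CR_discrete} to $\mu$ and $\nu_1+\dots+\nu_N$, with $O=V$ and a small $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_equal}]
A ball is a quadrature domain for a point mass at its centre. By Theorem~\ref{TH_local}(i), some positive measure $\nu$ has $N$ distinct analytic quadrature domains isotopic to a ball. Apply Corollary~\ref{CR_discrete} to this $\nu$, with $\mu=0$ and a small $\beta$.
\end{proof}

We close the section with two comments.

\begin{remark}
For $d=2$ the identity \eqref{EQ_equal} holds in particular for integrable holomorphic functions. Thus $\Omega_1,\dots,\Omega_N$ are simply connected quadrature domains in the classical sense of \cite{AS}. Their Riemann maps are rational, and their Schwarz functions have the same simple poles, all with residue $c/\pi$.
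\end{remark}

\begin{remark}
When $\Omega$ is a ball, Theorem~\ref{TH_local}(ii) gives infinitely many solid analytic bodies of density one, any two of which have the same potential outside their union. Each of them contains $\supp(\mu+\nu)$. However, no neighbourhood of this support lies in all of them, since the points $z_k$ converge to a point of $\supp\nu$.
\end{remark}

\section{Geometric conditions for uniqueness}\label{S_geom}

\subsection{A sufficient condition}
The argument below tests the quadrature identity with a Poisson kernel, and then uses the radial derivative of the potential, in the spirit of Novikov \cite{Nov}.

\begin{proof}[Proof of Theorem~\ref{TH_sharp}\textup{(i)}]
Let $r:=r(\mu)$ and fix $\varrho\in(R,r/2)$. For a solid $\Omega\in Q(\mu)$ put $w:=U^\mu-U^\Omega$. This function is $C^1$ outside $\supp\mu$. Testing with $\Phi(x-\cdot)$ and its first derivatives, we see that $w$ and $\nabla w$ vanish outside $\Omega$. Set
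\[
\alpha:=\frac{(d-2)\varrho}{2r}\ge0,\qquad q(x):=x\cdot\nabla w(x)+\alpha w(x).
\]

We claim that $q<0$ on $\de B(0,\varrho)$. Let $x=\varrho e$ with $|e|=1$, let $a:=x-re$, and consider
\[
h(z):=\frac{r^2-|z-a|^2}{|x-z|^d}=\frac{2r\,(x-z)\cdot e-|x-z|^2}{|x-z|^d}.
\]
This function is locally integrable, positive and harmonic in $B(a,r)$, and non-positive outside this ball. Hence
\[
\int_\Omega h\,dz\le\int_{B(a,r)}h\,dz=\|\mu\|\,h(a)=\|\mu\|\,r^{2-d}.
\]
For $z\in\supp\mu$ we have $|x-z|^2\le2\varrho\,(x-z)\cdot e$ and $|x-z|<r$, so that
\[
h(z)\ge(r/\varrho-1)\,|x-z|^{2-d}>r^{2-d}.
\]
Therefore, with $s_d$ denoting the area of the unit sphere,
\[
0<\int h\,d\mu-\int_\Omega h\,dz=-s_d\big(2r\,e\cdot\nabla w(x)+(d-2)\,w(x)\big)=-\frac{2r s_d}{\varrho}\,q(x).
\]
For $d=2$ the first equality uses $\|\mu\|=|\Omega|$. The claim is proved.

Since $q=0$ outside $\Omega$, the claim implies $\de B(0,\varrho)\subset\Omega$. As $\Omega$ is solid, $\ov{B(0,\varrho)}\subset\Omega$. In $\Omega\setminus\ov{B(0,\varrho)}$ we have $\Delta q=2+\alpha>0$, so the maximum principle gives $q(x)\le0$ for all $|x|\ge\varrho$. This means that $|x|^\alpha w(x)$ is non-increasing along rays for $|x|\ge\varrho$. Since $w$ vanishes far away, $w\ge0$ outside $B(0,\varrho)$.

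Now let $\Omega_1,\Omega_2\in Q(\mu)$ be solid, with corresponding functions $w_1,w_2$. The difference $f:=w_1-w_2=U^{\Omega_2}-U^{\Omega_1}$ is continuous. It is subharmonic in $\Omega_1$, and $f=-w_2\le0$ outside $\Omega_1$. Hence $f\le0$, and by symmetry $f=0$. Thus $\chi_{\Omega_1}=\chi_{\Omega_2}$ almost everywhere, and the solid domains $\Omega_1,\Omega_2$ coincide.
\end{proof}

\subsection{Sharpness}
A ball of radius less than $2R$ can have both its centre and a boundary point in $B(0,R)$. By Theorem~\ref{TH_local}, nothing more is needed.

\begin{proof}[Proof of Theorem~\ref{TH_sharp}\textup{(ii)}]
Choose $r\in(\kappa,2)$ and a point $a$ with $|a|=r/2$. The ball $\Omega:=B(a,r)$ belongs to $Q(|\Omega|\delta_a)$, and $V:=B(0,1)$ contains both $a$ and the point $-a\in\de\Omega$. By Theorem~\ref{TH_local}(i) there is a positive measure supported in $V$, of mass greater than $|\Omega|$, which has $N$ distinct analytic quadrature domains isotopic to a ball. By Corollary~\ref{CR_discrete} we may replace it by a finite sum $\mu$ of equal point masses with the same properties. Then $r(\mu)>r>\kappa$, so $R:=r(\mu)/\kappa>1$ and $\supp\mu\subset B(0,R)$.
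\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem~1.1(iii)]{AHT}, Sakai's planar result is quoted with the hypothesis $r(\mu)>R$. Theorem~\ref{TH_sharp}(ii) shows that the factor $2$ cannot be omitted there.
\end{remark}

\end{document}
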